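\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\PMap}{{\rm PMap}}
\newcommand{\Mc}{{\rm Map}_c}
\newcommand{\Mbar}{\overline{{\rm Map}_c}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\id}{{\rm id}}
\newcommand{\sm}{\setminus}
\let\sub=\subseteq

\newenvironment{txteq}
  {\begin{equation}\begin{minipage}[c]{0.8\textwidth}\em}
  {\end{minipage}\end{equation}\ignorespacesafterend}

\title{On the finite quotients of big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
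\maketitle

\begin{abstract}
We show that every finite group, and indeed every compact metrizable group, is a quotient of the mapping class group of the one-ended surface of infinite genus. The same holds for the closure of the compactly supported mapping class group of any surface of infinite type. In genus at least~3 we determine all the abelian quotients of this closure.
\end{abstract}

\section{Introduction}

The mapping class group $\Map(S)$ of a surface $S$ of finite type has many finite quotients: it is residually finite~\cite{Grossman}. Small quotients, however, disappear as the genus grows. If $S$ is closed and has genus $g\ge3$, then $\Map(S)$ is perfect, and each of its proper subgroups has index greater than $4g+4$~\cite{Paris}.

When the genus is infinite, finite quotients seem to disappear altogether. The basic example is the \emph{Loch Ness monster}~$L$, the orientable surface of infinite genus with one end. Patel and Vlamis~\cite{PV} showed that the compactly supported mapping classes form a dense subgroup of $\Map(L)$, and that this subgroup has no proper subgroup of finite index. So every continuous homomorphism from $\Map(L)$ to a finite group is trivial. Every homomorphism to~$\Z$ is trivial too, whether continuous or not~\cite{APV}.

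It was therefore a surprise when Domat, in an appendix written with Dickmann, found that $\Map(L)$ is not perfect~\cite{Domat}. For any surface $S$ of infinite type, let $\Mbar(S)$ be the closure of the group of compactly supported classes. They showed that the abelianization of $\Mbar(S)$ has a rational vector space of dimension $2^{\aleph_0}$ as a direct summand. Malestein and Tao~\cite{MT} obtained rational quotients of further big mapping class groups, and Bestvina, Domat and Rafi~\cite{BDR} characterized the stable surfaces whose mapping class groups admit discontinuous homomorphisms to separable groups. But a rational vector space has no non-trivial finite quotient. To our knowledge, it has remained open whether $\Map(L)$ has any proper subgroup of finite index.

Our first aim is to answer this question. We shall prove that \emph{every finite group is a quotient of~$\Map(L)$}. In fact $\Map(L)$ maps onto an ultrapower of a free group of infinite rank, and hence onto every compact metrizable group. The same is true of $\Mbar(S)$ for every $S$ of infinite type, and of the full mapping class group of the flute surface $\mathbb C\sm\N$ (Theorem~\ref{main} and Corollary~\ref{finite}). It follows that every big pure mapping class group has normal subgroups of every finite index.

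The idea of the proof comes from the homology of infinite graphs. Diestel and Spr\"ussel~\cite{DS} had to show that a certain loop in the Freudenthal compactification of a graph is not a boundary, although every finite approximation suggests that it is. They record each path as a word, and derive from this word a sequence of counts. None of these counts need vanish on boundaries. But on the boundary of any one 2-simplex, all but finitely many of them vanish \emph{exactly}, while on their loop none does.

We shall record a mapping class by words too, one for each of a sequence of curves tending to an end. The letters describe the large twists that separate such a curve from its image. Around any triangle of curves these words cancel, except for at most six letters. If we split the alphabet into many parts and restrict our words to each part in turn, almost all the restrictions will therefore multiply correctly. Since we keep the restricted words, rather than just count their letters, the quotients we obtain need not be abelian.

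Several other ingredients have a history. Counting functions with boundedly many exceptions were used by Rhemtulla~\cite{Rhemtulla} to study verbal width in free products, and by Bestvina, Bromberg and Fujiwara~\cite{BBFverbal} for acylindrically hyperbolic groups. Conner and Spencer~\cite{CS} used ultrafilters to map the Hawaiian earring group discontinuously onto finite groups. From~\cite{Domat} we take the plan of working with a sequence of non-displaceable subsurfaces, and the device of adding a puncture to create them. The combinatorics of Section~\ref{words} is a signed version of that of projection complexes~\cite{BBF,BBFS}.

Our second aim is to see how far this goes in the abelian case. In Section~\ref{abelian} we show that, in genus at least~3, the abelian quotients of $\Mbar(S)$ are precisely the cotorsion groups of cardinality at most~$2^{\aleph_0}$. Together with Domat's theorem, this determines the abelianization of $\Map(L)$ modulo torsion. Whether it has any torsion is a question we leave open.

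\section{Terminology and basic facts}\label{basics}

Our surfaces are connected, oriented, second countable and without boundary; subsurfaces may have boundary. All homeomorphisms preserve the orientation. For background we refer to~\cite{FM} and~\cite{AV}. A \emph{puncture} is an end that has an open annulus as a neighbourhood. A surface has \emph{finite type} if all its ends are punctures, and \emph{infinite type} otherwise.

The group $\Map(S)$ consists of the isotopy classes of homeomorphisms of~$S$. Those fixing every end form the \emph{pure} mapping class group $\PMap(S)$, and those with a compactly supported representative form~$\Mc(S)$. The closure $\Mbar(S)$ of $\Mc(S)$ consists of the classes of those homeomorphisms that agree on every compact set with some compactly supported homeomorphism. By isotopy extension, this property does not depend on the representative. If at most one end of $S$ is accumulated by genus, then $\Mbar(S)=\PMap(S)$~\cite{PV}. In particular, $\Mbar(L)=\Map(L)$.

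A \emph{curve} is the isotopy class of a simple closed curve that bounds neither a disc nor a once-punctured disc. Two curves \emph{cross} if they have no disjoint representatives. The Dehn twist about a curve $y$ is denoted by~$T_y$.

We need a signed measure of how much two curves twist around a third, as in \cite[Sec.~2.4]{MM}. Give our surface a complete hyperbolic metric, and represent curves by geodesics. Let $\tilde y$ be a lift of a curve $y$ to~$\HH^2$, and let $\gamma$ generate its stabilizer. The ends of $\tilde y$ divide $\partial\HH^2$ into two open arcs. Identify each of them with $\RR$ so that $\gamma$ acts as $u\mapsto u+1$. A geodesic $\alpha$ that crosses $\tilde y$ has an endpoint $\alpha^+\in\RR$ to the left of~$\tilde y$, directed by~$\gamma$, and an endpoint $\alpha^-\in\RR$ to its right. We note:
\begin{txteq}\label{short}
Every lift of $y$ other than $\tilde y$ cuts off from $\tilde y$ an interval of length less than~$1$.
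\end{txteq}
Indeed, the translates of such a lift under $\langle\gamma\rangle$ have disjoint closures and the same distance from~$\tilde y$, so the intervals they cut off are disjoint.

For lifts $\alpha,\beta$ of curves that both cross $\tilde y$, put
$$\alpha\cdot\beta:=\psi(\beta^+-\alpha^+)-\psi(\beta^--\alpha^-),\qquad\text{where }\psi(u):=\tfrac12\big(\lfloor u\rfloor+\lceil u\rceil\big).$$
Then $|\alpha\cdot\beta|$ is the number of integers $k$ for which $\alpha$ crosses $\gamma^k\beta$. With a fixed sign convention, $\alpha\cdot\beta$ is the algebraic intersection number of the images of $\alpha$ and $\beta$ in the annulus $\HH^2/\langle\gamma\rangle$, directed towards the same end. It does not change if we replace $\gamma$ with~$\gamma^{-1}$.

Now let $x$ and $z$ be curves that cross~$y$. Up to the action of $\langle\gamma\rangle$, only finitely many lifts $\alpha$ of $x$ and $\beta$ of $z$ cross~$\tilde y$. Let $t_y(x,z)$ be the average of $\alpha\cdot\beta$ over these pairs, and put
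$$d_y(x,z):=|t_y(x,z)|+1\qquad\text{and}\qquad\theta:=4.$$

The following facts are well known. Assertion (iii) is Behrstock's inequality~\cite{Behrstock}, and for (iv) compare \cite[Sec.~5]{BBF}. We include proofs, since it matters that $\theta$ does not depend on the surface.

\begin{lemma}\label{twist}
The following hold whenever their terms are defined.
\begin{enumerate}[\rm(i)]
\item $t_y(x,z)=-t_y(z,x)$ and $|t_y(x,z)-t_y(x',z)|\le d_y(x,x')$. In particular, $d_y$ is symmetric, satisfies the triangle inequality, and $d_y(x,x)=1$.
\item $t_{gy}(gx,gz)=t_y(x,z)$ for every homeomorphism~$g$.
\item If $d_y(x,z)>\theta$, then $d_z(x,y)\le\theta$ and $d_x(y,z)\le\theta$.
\item Given $x$ and $z$, only finitely many curves $y$ satisfy $d_y(x,z)>\theta$.
\item $|t_y(x,T_y^m x)-m|\le\theta$ for all $m\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\psi$ is odd, and $|\psi(u)+\psi(v)-\psi(u+v)|\le\frac12$ for all $u,v$. Hence $\alpha\cdot\beta=-\beta\cdot\alpha$ and
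$$|\alpha\cdot\alpha'+\alpha'\cdot\beta-\alpha\cdot\beta|\le1.$$
Taking averages yields~(i). If $\alpha,\alpha'$ are lifts of the same curve, then $\alpha\cdot\alpha'=0$. So the inequality also shows that each of the numbers $\alpha\cdot\beta$ differs by at most~2 from their average $t_y(x,z)$.

(ii) The lifts we count are those that join the two ends of the annular cover. Representatives of $x$ and $z$ in minimal position are unique up to ambient isotopy. So $t_y(x,z)$ can be read off from any such representatives, without reference to the metric.

(iii) There are lifts $\alpha$ of $x$ and $\beta$ of $z$ with $|\alpha\cdot\beta|\ge3$. The translates of $\beta$ are disjoint and cross $\tilde y$ in their natural order, so we may assume that $\alpha$ crosses $\gamma^{-1}\beta$, $\beta$ and $\gamma\beta$. Let us compute $t_z(x,y)$ using the lift $\beta$ of~$z$. Both $\alpha$ and $\tilde y$ have one endpoint in each of the two intervals that $\gamma^{-1}\beta$ and $\gamma\beta$ cut off from~$\beta$. By~\eqref{short} we get $|\alpha\cdot\tilde y|\le1$, and hence $d_z(x,y)\le4$. The other inequality follows by symmetry.

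(iv) With $\alpha,\beta$ as in (iii), the geodesics $\alpha,\gamma\alpha,\beta,\gamma\beta$ bound a quadrilateral~$Q$. Its angles are among the finitely many angles at which $x$ and $z$ meet. There is an $\varepsilon>0$ such that any two lifts of~$x$, and any two lifts of~$z$, are more than $\varepsilon$ apart. Thus $Q$ contains a strip of width $\varepsilon$ along each of its sides, except for segments of bounded length at the two ends of that side. As $Q$ has area less than~$2\pi$, the lengths of its sides are bounded in terms of $x$ and~$z$. Two of these sides join the point $\alpha\cap\beta$ to its image under~$\gamma$. So $y$ is homotopic to a closed path of bounded length in the finite graph $x\cup z$, which leaves finitely many possibilities.

(v) Let $T_y$ be supported in a thin collar of~$y$, and delete all the lifts of this collar from~$\HH^2$. Two of the resulting components are adjacent to~$\tilde y$. With the appropriate convention for the direction of twists, $T_y^m$ has a lift that fixes the right one pointwise and acts on the left one as~$\gamma^m$. This lift extends to~$\partial\HH^2$. A point of the right arc of $\partial\HH^2$ is either fixed, or lies in an invariant interval cut off by another lift of~$y$. By~\eqref{short}, it moves by less than~1. Likewise, a point $u$ of the left arc moves to within less than~1 of $u+m$. So a lift $\alpha$ of $x$ is taken to a lift $\beta$ of $T_y^mx$ with $|\alpha\cdot\beta-m|\le1$, and (v) follows.
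\end{proof}

We shall use (i) and (ii) without further mention.

\section{\boldmath Mapping $G$ onto a reduced power of a free group}\label{mainsec}

From now on, $S$ is a surface of infinite type and $G$ is one of the following:
\begin{enumerate}[(A)]
\item the group $\Mbar(S)$;
\item the group $\Map(S)$, if all the ends of $S$ but one are punctures.
\end{enumerate}

Let us first see why the usual approach does not produce finite quotients. A sequence of quasimorphisms $G\to\Z$ of uniformly bounded defect defines a homomorphism from $G$ to the quotient of $\Z^\N$ by the bounded sequences. But that quotient is divisible, since division with remainder leaves a bounded error. What we need are errors that are rare, rather than errors that are small.

Let $F$ be the free group on generators $s_1,s_2,\dots$, and put
$$I:=\{(n,k)\in\N^2\mid 1\le k\le n\}.$$
Call a set $J\sub I$ \emph{sparse} if the numbers $|\{k\mid(n,k)\in J\}|$ are bounded as $n$ varies. Finite sets are sparse, and so are finite unions of sparse sets, but $I$ is not. The elements of $F^I$ with sparse support form a normal subgroup. Let $F^*$ be the quotient of $F^I$ by this subgroup. Here is our first main result:

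\begin{theorem}\label{main}
There is a surjective homomorphism $\Phi\colon G\to F^*$ that is trivial on~$\Mc(S)$.
\end{theorem}

Fix an ultrafilter $\U$ on $I$ that contains the complement of every sparse set. It is not principal, and the ultrapower $F^I/\U$ is a quotient of~$F^*$.

\begin{corollary}\label{finite}
Every finite group, and more generally every compact metrizable group, is a quotient of~$G$. Every countable group embeds in a quotient of~$G$.
\end{corollary}

\begin{proof}
A compact metrizable group $K$ is separable, so there is a homomorphism $\pi\colon F\to K$ with dense image. Then $(v_i)_{i\in I}\mapsto\lim_\U\pi(v_i)$ defines a homomorphism $F^I/\U\to K$. It is onto, because every point of $K$ is the limit of a sequence in $\pi(F)$, and $\U$ is a non-principal ultrafilter on a countable set. A countable group $K$ is a quotient of~$F$, and it embeds in the quotient $K^I/\U$ of~$F^I/\U$.
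\end{proof}

\begin{corollary}
For every surface $S$ of infinite type and every $m\ge1$, the group $\PMap(S)$ has a normal subgroup of index~$m$.
\end{corollary}

\begin{proof}
If at most one end of $S$ is accumulated by genus, then $\PMap(S)=\Mbar(S)$ and Corollary~\ref{finite} applies. Otherwise $\PMap(S)$ maps onto~$\Z$, by~\cite{APV}.
\end{proof}

Some hypothesis is needed in~(B). For example, the mapping class group of the sphere minus a Cantor set has no proper subgroup of countable index~\cite{Vlamis}.

\medbreak

The proof of Theorem~\ref{main} takes up the rest of this section and the next two. We begin by choosing the curves at which we shall observe a mapping class.

Exhaust $S$ by compact connected subsurfaces $\Sigma_1,\Sigma_2,\dots$, each in the interior of the next, such that every component of $S\sm\Sigma_m$ has non-compact closure and connected frontier~\cite{AS}. Pick a point $p$ in the interior of~$\Sigma_1$, and an end $\omega$ of $S$ that is not a puncture. Let $U_m$ be the component of $S\sm\Sigma_m$ that is a neighbourhood of~$\omega$, let $c_m$ be its frontier, and put $K_m:=\overline{U_m}\cap\Sigma_{m+1}$. This is a compact connected surface that has $c_m$ and $c_{m+1}$ among its boundary curves. As $\omega$ is not a puncture, we may pass to a subsequence so that no $K_m$ is an annulus. For $n\ge1$ put
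$$R_n:=K_{3n}\cup K_{3n+1}\qquad\text{and}\qquad a_n:=c_{3n+1}.$$
The surfaces $R_n$ are disjoint and avoid~$p$, and every compact set meets only finitely many of them.

All our curves will be curves on $S-p$. Since $a_n$ cuts $R_n$ into two surfaces of negative Euler characteristic, some curve in $R_n$ crosses it. Twisting $a_n$ about that curve gives a curve $b_n$ in $R_n$ that crosses~$a_n$. It does so in $S-p$ too, because no boundary curve of $R_n$ bounds a disc there.

Let $\Gamma$ be the group of all homeomorphisms of $S$ that fix $p$ and whose class lies in~$G$. The natural map $\Gamma\to G$ is onto. Let $\Y_n$ be the orbit of $a_n$ under~$\Gamma$, a set of curves on $S-p$ that contains~$b_n$. The purpose of $p$ is to make the following true.

\begin{lemma}\label{cross}
Any two distinct curves in $\Y_n$ cross.
\end{lemma}

\begin{proof}
Let $g\in\Gamma$ be such that $ga_n$ does not cross~$a_n$. We have to show that these curves are isotopic in $S-p$.

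In case~(A) we may assume that $g$ has compact support, since only its restriction to $a_n\cup\{p\}$ matters. After a compactly supported isotopy fixing~$p$, we may assume in both cases that $ga_n$ is disjoint from~$a_n$. In case~(A), choose $m>3n+1$ so that $g$ is supported in the interior of $X:=\Sigma_m$. In case~(B), put $X:=S$. Now $a_n$ cuts $X$ into two subsurfaces $P\owns p$ and~$Q$, of which $P$ has finite type.

If $ga_n$ lies in~$Q$, then $P$ avoids $ga_n$ and contains~$p$, so $P\sub gP$. If $ga_n$ lies in~$P$, then $Q$ is contained in $gP$ or in~$gQ$. The first is impossible: in case~(A) because $Q$ contains the curve~$c_m$, which $g$ fixes, and in case~(B) because $Q$ has infinite type. So $gP\sub P$.

Thus $P$ and $gP$ are nested. As they have the same Euler characteristic, the connected surface between $a_n$ and $ga_n$ has Euler characteristic~0. It has at least two boundary curves, so it is an annulus, and it avoids~$p$.
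\end{proof}

Our plan is to assign to each $g\in\Gamma$ and each $n$ a word that describes the position of $ga_n$ relative to~$a_n$. The next section defines these words and shows that they are almost multiplicative. In Section~\ref{prescribe} we show that they can be prescribed freely, and complete the proof.

\section{The word between two curves}\label{words}

Fix $n$ and put $\Y:=\Y_n$. In this section all curves are taken from~$\Y$. By Lemma~\ref{cross}, $t_y(x,z)$ is defined whenever $y\notin\{x,z\}$.

We would like the word from $x$ to $z$ to have a letter for every curve $y$ with large $|t_y(x,z)|$, and this letter to record the value of $t_y(x,z)$. Two things have to be done. We must put these curves in order. And we must deal with the fact that $t_y(x,z)$ and $t_y(x,z')$ may differ slightly even if $z$ and $z'$ are close as seen from~$y$. However we round, such a difference can change a letter, and this might happen for many $y$ at once.

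The first task is solved as in~\cite{BBF}. Put
$$\langle x,z\rangle:=\{y\in\Y\sm\{x,z\}\mid d_y(x,z)>3\theta\}.$$
By Lemma~\ref{twist}(iv), this is a finite set.

\begin{lemma}\label{order}
For distinct $y,y'\in\langle x,z\rangle$ the following are equivalent:
$$\text{\rm(a) } d_y(x,y')>\theta;\quad\ \text{\rm(b) } d_{y'}(x,y)\le\theta;\quad\ \text{\rm(c) } d_{y'}(y,z)>\theta;\quad\ \text{\rm(d) } d_y(y',z)\le\theta.$$
Writing $y<y'$ if they hold defines a linear order on $\langle x,z\rangle$.
\end{lemma}

\begin{proof}
Lemma~\ref{twist}(iii) gives (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d). The triangle inequality gives (b)$\Rightarrow$(c) and (d)$\Rightarrow$(a). The negation of (a) for $(y,y')$ is (b) for $(y',y)$, so exactly one of $y<y'$ and $y'<y$ holds.

Suppose that $y<y'<y''$. By (b) and (d) we have $d_{y'}(y,y'')\ge d_{y'}(x,z)-2\theta>\theta$, so $d_y(y',y'')\le\theta$. As also $d_y(y',z)\le\theta$, we get $d_y(x,y'')\ge d_y(x,z)-2\theta>\theta$. Hence $y<y''$.
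\end{proof}

Note that (a) does not mention~$z$, and that (d) does not mention~$x$. Comparing (a) with~(c), we see that $\langle z,x\rangle$ is $\langle x,z\rangle$ in reverse order.

For the second task we replace each curve $x$ with a nearby curve, as seen from~$y$, in such a way that all the curves hidden behind a common large twist get the same replacement. A modification with this effect was found in \cite[Sec.~4]{BBFS}. We obtain ours by walking greedily from $x$ towards~$y$.

\begin{lemma}\label{rep}
One can assign to all distinct $x,y\in\Y$ a curve $\rho_y(x)\in\Y\sm\{y\}$ so that
\begin{enumerate}[\rm(i)]
\item $\rho_{gy}(gx)=g\rho_y(x)$ for all $g\in\Gamma$;
\item $d_y(x,\rho_y(x))\le\theta$;
\item $\rho_y(x)=\rho_y(z)$ whenever $d_z(x,y)>5\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x_0:=x$. Given~$x_i$, let $x_{i+1}$ be the first curve $z$ in $\langle x_i,y\rangle$ with $d_z(x_i,y)>4\theta$. If there is no such curve, stop.

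We claim that $x_1,x_2,\dots$ is an increasing sequence in $\langle x,y\rangle$. If $x_1$ exists, it lies in this set by definition. Suppose that $x_i\in\langle x,y\rangle$ and that $z=x_{i+1}$ exists. By Lemma~\ref{twist}(iii) we have $d_{x_i}(z,y)\le\theta$. Hence $z\ne x$ and $d_{x_i}(x,z)>2\theta$, so $d_z(x,x_i)\le\theta$. Therefore $d_z(x,y)>3\theta$, that is, $z\in\langle x,y\rangle$. By~(d) we have $x_i<z$, which proves the claim.

The sequence thus ends, and we let $\rho_y(x)$ be its last term. Then (i) is clear. So is~(ii) if $\rho_y(x)=x$. Otherwise $\rho_y(x)\in\langle x,y\rangle$, and (ii) follows from Lemma~\ref{twist}(iii).

For (iii) it suffices to show that $z$ is one of the~$x_i$, because the sequence starting from $z$ is then a final segment of that starting from~$x$. Suppose not. We have $z\in\langle x,y\rangle$. Let $i$ be maximal such that $i=0$ or $x_i<z$. Then $d_z(x,x_i)\le\theta$, so $d_z(x_i,y)>4\theta$. Hence $x_{i+1}$ exists, and it precedes $z$ in $\langle x_i,y\rangle$. By~(d), it does so in $\langle x,y\rangle$ too. This contradicts the choice of~$i$.
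\end{proof}

For $y\notin\{x,z\}$ put
$$t^*_y(x,z):=t_y(\rho_y(x),\rho_y(z)).$$
This is antisymmetric in $x,z$ and invariant under~$\Gamma$, and
\begin{equation}\label{close}
|t^*_y(x,z)-t_y(x,z)|\le2\theta.
\end{equation}

We can now define our words. By Lemma~\ref{twist}(iv), there is an integer $\mu\ge0$ such that $d_y(a_n,b_n)\le\mu$ for all $y\in\Y\sm\{a_n,b_n\}$. Put $D:=2\mu+30\theta$. Call $y$ \emph{large} for $(x,z)$ if $|t_y^*(x,z)|>D/2$. By~\eqref{close}, this implies $d_y(x,z)>12\theta$, and in particular $y\in\langle x,z\rangle$. The \emph{letter} of such a curve $y$ is~$s_j$, where $j\ne0$ is the integer nearest to $t^*_y(x,z)/D$. Here ties are broken towards~0, and $s_{-j}:=s_j^{-1}$.

Let $w(x,z)$ be the word formed by the letters of the curves that are large for $(x,z)$, in the order of $\langle x,z\rangle$. Then $w(x,x)$ is empty, and
\begin{equation}\label{formal}
w(z,x)=w(x,z)^{-1}\qquad\text{and}\qquad w(gx,gz)=w(x,z)\quad\text{for all }g\in\Gamma.
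\end{equation}

The next lemma says that the three words around a triangle almost form a tripod; compare \cite[Sec.~3]{BBFS}. It takes the place of the computation on the boundary of a 2-simplex in \cite[Sec.~6]{DS}.

\begin{lemma}\label{triangle}
For all $a,b,c\in\Y$, the element $w(a,b)\,w(b,c)\,w(c,a)$ of $F$ is conjugate to a word of length at most~$6$.
\end{lemma}

\begin{proof}
By~\eqref{formal} we may assume that $a,b,c$ are distinct. Let $\Y_a$ be the set of curves $y\notin\{a,b,c\}$ that are large for $(a,b)$ and satisfy $\rho_y(b)=\rho_y(c)$. Such a curve is also large for $(a,c)$, with the same letter, so the definition is symmetric in $b$ and~$c$. By~(a), the orders of $\langle a,b\rangle$ and $\langle a,c\rangle$ agree on~$\Y_a$. Hence $\Y_a$ spells the same word $u_a$ in $w(a,b)$ as in $w(a,c)$. Define $\Y_b,u_b$ and $\Y_c,u_c$ likewise.

Let $y_1<\dots<y_r$ be the curves that are large for $(a,b)$. None of them lies in both $\Y_a$ and~$\Y_b$, since $\rho_{y_i}(a)\ne\rho_{y_i}(b)$. We show the following:
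\begin{txteq}\label{legs}
The set $\Y_a$ is an initial segment of $y_1,\dots,y_r$, the set $\Y_b$ is a final segment, and at most two of the $y_i$ lie in neither.
\end{txteq}
For $j<i$ we have $d_{y_i}(a,y_j)\le\theta$, and hence $d_{y_i}(b,y_j)>11\theta$. So Lemma~\ref{rep}(iii) gives
\begin{equation}\label{behind}
\rho_{y_j}(b)=\rho_{y_j}(y_i)\qquad\text{for all }j<i.
\end{equation}
If $c=y_i$ for some~$i$, this says that $y_1,\dots,y_{i-1}\in\Y_a$. By symmetry $y_{i+1},\dots,y_r\in\Y_b$, and \eqref{legs} follows.

Now suppose that $c$ is none of the~$y_i$. By the triangle inequality, every $i$ satisfies $d_{y_i}(a,c)>6\theta$ or $d_{y_i}(b,c)>6\theta$. Consider an $i$ of the first kind. Then $y_i\notin\Y_b$, by Lemma~\ref{rep}(ii). For $j<i$ we have $d_{y_i}(c,y_j)>5\theta$, so $\rho_{y_j}(c)=\rho_{y_j}(y_i)$, and hence $y_j\in\Y_a$ by~\eqref{behind}. Symmetrically, if $i$ is of the second kind, then $y_i\notin\Y_a$, and $y_j\in\Y_b$ for all $j>i$.

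Let $i$ be the last index of the first kind, or $i=0$ if there is none. Then $i+1$ is of the second kind, unless $i=r$. So all the curves before $y_i$ lie in~$\Y_a$, all those after $y_{i+1}$ lie in~$\Y_b$, and $y_i\notin\Y_b$ and $y_{i+1}\notin\Y_a$ as far as these curves exist. This proves~\eqref{legs}.

By \eqref{legs} and its analogues for the other two sides, there are words $v_1,v_2,v_3$ of length at most~2 such that
$$w(a,b)=u_av_1u_b^{-1},\qquad w(b,c)=u_bv_2u_c^{-1},\qquad w(c,a)=u_cv_3u_a^{-1}.$$
Their product is $u_a(v_1v_2v_3)u_a^{-1}$.
\end{proof}

\section{Prescribing the words}\label{prescribe}

In this section we finish the proof of Theorem~\ref{main}. So far we have not shown that any of our words is non-trivial. In fact, every word of odd length occurs: we can spell it by twisting alternately about $b_n$ and~$a_n$. We keep the notation of Section~\ref{words}.

\begin{lemma}\label{spell}
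For every word $v=s_{j_1}\cdots s_{j_r}$ of odd length, with $j_1,\dots,j_r\in\Z\sm\{0\}$, there is a $g\in\Gamma$ supported in $R_n$ such that $w(a_n,ga_n)=v$.
\end{lemma}

\begin{proof}
Put $e_i:=a_n$ for even $i$ and $e_i:=b_n$ for odd~$i$. Let $m_i:=j_iD$, and
$$g_0:=\id,\qquad g_i:=T_{e_1}^{m_1}\cdots T_{e_i}^{m_i},\qquad g:=g_r,$$
where the twists are supported in~$R_n$. Put $y_0:=a_n$ and $y_{i+1}:=g_ie_{i+1}$ for $0\le i\le r$. As $r$ is odd, $y_{r+1}=ga_n$. Since $T_{e_i}$ fixes~$e_i$, we also have $y_i=g_ie_i$ for $i\le r$. Thus $\{y_i,y_{i+1}\}=g_i\{a_n,b_n\}$, and for $1\le i\le r$
$$(y_{i-1},y_i,y_{i+1})=g_{i-1}\big(e_{i-1},\,e_i,\,T_{e_i}^{m_i}e_{i-1}\big).$$
By Lemma~\ref{twist}(v),
\begin{equation}\label{local}
|t_{y_i}(y_{i-1},y_{i+1})-m_i|\le\theta,\qquad\text{and so}\qquad d_{y_i}(y_{i-1},y_{i+1})>29\theta.
\end{equation}

Next we show:
\begin{txteq}\label{chain}
For $0\le i<j\le r+1$ we have $y_i\ne y_j$, as well as $d_{y_j}(y_i,y_{j-1})\le\theta$ and $d_{y_i}(y_{i+1},y_j)\le\theta$.
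\end{txteq}
This is clear for $j=i+1$. If the first two assertions hold for some $j\le r$, then $d_{y_j}(y_i,y_{j+1})>28\theta$ by~\eqref{local}. Hence $y_i\ne y_{j+1}$, and $d_{y_{j+1}}(y_i,y_j)\le\theta$ by Lemma~\ref{twist}(iii). So these two assertions follow by induction on~$j$. The third is symmetric to the second.

By \eqref{close}, \eqref{local} and~\eqref{chain}, we have $|t^*_{y_i}(y_0,y_{r+1})-m_i|\le5\theta<D/2$ for $1\le i\le r$. So $y_i$ is large for $(y_0,y_{r+1})$, and its letter is~$s_{j_i}$. For $1\le i<j\le r$ we have $d_{y_i}(y_0,y_j)>27\theta$, so $y_1<\dots<y_r$.

It remains to show that no other curve $y$ is large for $(y_0,y_{r+1})$. Such a curve would lie in $\langle y_0,y_{r+1}\rangle$. Let $i\in\{0,\dots,r\}$ be the number of those of $y_1,\dots,y_r$ that precede it. Then $d_y(y_0,y_i)\le\theta$ and $d_y(y_{i+1},y_{r+1})\le\theta$, by Lemma~\ref{order}. Moreover $d_y(y_i,y_{i+1})\le\mu$, because $\{y_i,y_{i+1}\}$ is a translate of $\{a_n,b_n\}$. Hence $|t^*_y(y_0,y_{r+1})|\le\mu+4\theta<D/2$, a contradiction.
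\end{proof}

We now let $n$ vary. For $g\in\Gamma$, write $w_n(g)\in F$ for the element represented by the word $w(a_n,ga_n)$ defined in~$\Y_n$. Partition the generators of $F$ into infinite sets $A_1,A_2,\dots$. Let $\pi_k\colon F\to F$ be a homomorphism that maps $A_k$ bijectively onto the set of all generators and kills the generators outside~$A_k$. Define
$$\Phi(g):=\big[\big(\pi_k(w_n(g))\big)_{(n,k)\in I}\big]\in F^*.$$

Let us check that $\Phi\colon\Gamma\to F^*$ is a homomorphism. For $g,h\in\Gamma$ we have, by~\eqref{formal},
$$w_n(g)\,w_n(h)\,w_n(gh)^{-1}=w(a_n,ga_n)\,w(ga_n,gha_n)\,w(gha_n,a_n).$$
By Lemma~\ref{triangle}, this is conjugate to a word of length at most~6. It is therefore killed by $\pi_k$ for all but at most six values of~$k$. So the pairs $(n,k)$ at which multiplicativity fails form a sparse set, and $\Phi(g)\Phi(h)=\Phi(gh)$.

Next, $\Phi(g)=1$ whenever $g$ fixes the curve $a_n$ on $S-p$ for all large~$n$. This is the case if $g$ has compact support. It is also the case if $g$ is isotopic to the identity of~$S$, even by an isotopy $(g_t)_{t\in[0,1]}$ that moves~$p$. Indeed, the set $\{g_t^{-1}(p)\mid t\in[0,1]\}$ is compact, so it avoids $R_n$ for all large~$n$. For these~$n$, the curves $g_t(a_n)$ form an isotopy in $S-p$. Thus $\Phi$ descends to a homomorphism $G\to F^*$ that is trivial on~$\Mc(S)$.

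Finally, let $(v_{n,k})\in F^I$ be given. For $k\le n$, write $v_{n,k}$ as the $\pi_k$-image of a word in the letters of $A_k$ and their inverses. Concatenate these $n$ words, and append a letter from $A_{n+1}$ if necessary to make the length odd. The resulting word $v_n$ satisfies $\pi_k(v_n)=v_{n,k}$ for all $k\le n$. By Lemma~\ref{spell}, there is an $f_n\in\Gamma$ supported in $R_n$ with $w_n(f_n)=v_n$.

Since the $R_n$ are disjoint and every compact set meets only finitely many of them, the $f_n$ combine to a homeomorphism $f$ of~$S$. It fixes~$p$, and on every compact set it agrees with a finite product of the~$f_n$. So $f\in\Gamma$. As $fa_n=f_na_n$, we have $w_n(f)=v_n$ for all~$n$, and hence $\Phi(f)=[(v_{n,k})]$. Thus $\Phi$ is onto, and Theorem~\ref{main} is proved.

\medbreak

We remark that the curves $a_n$ and $b_n$ separate~$S$, so $f$ acts trivially on~$H_1(S)$. Hence $\Phi$ remains surjective when restricted to the Torelli subgroup of~$G$.

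\section{The abelian quotients}\label{abelian}

An abelian group $A$ is \emph{cotorsion} if $\Ext(\Q,A)=0$. Equivalently, $\Ext(B,A)=0$ for every torsion-free abelian group~$B$ \cite[\S54]{Fuchs}. Divisible groups and groups of finite exponent are cotorsion, while $\Z$ is not. The presentation of $\Q$ with generators $q_n=1/n!$ and relations $q_n=(n+1)q_{n+1}$ shows that $A$ is cotorsion if and only if the system
\begin{equation}\label{system}
\xi_n=\eta_n+(n+1)\,\xi_{n+1}\qquad(n\ge1)
\end{equation}
has a solution in $A$ for every choice of $\eta_1,\eta_2,\dots\in A$.

\begin{lemma}\label{cotorsion}
Every cotorsion group of cardinality at most $2^{\aleph_0}$ is a quotient of~$G$.
\end{lemma}

\begin{proof}
Let $E$ be the abelianization of~$F$, with basis $\bar s_1,\bar s_2,\dots$. By Theorem~\ref{main}, the torsion-free group $V:=E^I/\U$ is a quotient of~$G$. The classes of the families of basis elements form a subset $B$ of $V$ of cardinality~$2^{\aleph_0}$.

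Finitely many distinct elements $\beta_1,\dots,\beta_r$ of $B$ are represented by distinct basis elements at $\U$-almost every $i\in I$. So if $\sum_j m_j\beta_j\in qV$ for an integer $q\ge0$, then every $m_j$ is a multiple of~$q$. Hence $B$ is a basis of a free abelian subgroup $P$ of~$V$, and $V/P$ is torsion-free.

Given $A$ as in the lemma, choose a surjective homomorphism $P\to A$. As $\Ext(V/P,A)=0$, it extends to~$V$.
\end{proof}

In particular, $G$ maps onto a vector space of dimension $2^{\aleph_0}$ over~$\Z/2\Z$, so it has $2^{2^{\aleph_0}}$ subgroups of index~2.

For the converse of Lemma~\ref{cotorsion} we solve \eqref{system} by an infinitely nested product. This device goes back to Higman~\cite{Higman}; see \cite{HH,CHKP} for its use in the homology of wild spaces. It yields our second main result:

\begin{theorem}\label{abthm}
Let $S$ have infinite type and genus at least~$3$, possibly infinite. An abelian group is a quotient of $\Mbar(S)$ if and only if it is cotorsion and has cardinality at most~$2^{\aleph_0}$.
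\end{theorem}

\begin{proof}
One implication is Lemma~\ref{cotorsion}. For the other, let $\varphi\colon\Mbar(S)\to A$ be surjective, with $A$ abelian. Clearly $|A|\le2^{\aleph_0}$. The mapping class group of a compact surface of genus at least~3 is perfect \cite[Sec.~5.1]{FM}, so $\varphi$ is trivial on~$\Mc(S)$. By the description of $\Mbar(S)$ in Section~\ref{basics}, every element of $A$ is therefore the image of a homeomorphism that fixes any prescribed compact set pointwise.

Let $\eta_1,\eta_2,\dots\in A$ be given. We shall choose homeomorphisms $g_1,g_2,\dots$ with $\varphi([g_m])=\eta_m$, and put
$$h_{m,m}:=\id\qquad\text{and}\qquad h_{n,m}:=g_n\,(h_{n+1,m})^{n+1}\quad\text{for }n<m.$$
Suppose that $g_1,\dots,g_{m-1}$ have been chosen. For $n\le m$, the word $h_{n,m+1}$ arises from $h_{n,m}$ by substituting $g_m$ for each occurrence of~$h_{m,m}$. When we evaluate the finitely many words $h_{n,m}^{\pm1}$ on~$\Sigma_m$, these occurrences are applied only to points of some compact set. Let $g_m$ fix that set pointwise. Then $h_{n,m+1}^{\pm1}$ agrees with $h_{n,m}^{\pm1}$ on~$\Sigma_m$, for all $n\le m$.

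For fixed~$n$, both $h_{n,m}$ and its inverse are thus eventually independent of $m$ on every compact set. Their limits are mutually inverse homeomorphisms $h_n$ and~$h_n^{-1}$. We have $[h_n]\in\Mbar(S)$ and $h_n=g_n(h_{n+1})^{n+1}$. So the elements $\xi_n:=\varphi([h_n])$ solve~\eqref{system}, and $A$ is cotorsion.
\end{proof}

\begin{corollary}
For $S$ as in Theorem~\ref{abthm}, the abelianization of $\Mbar(S)$ modulo its torsion subgroup is isomorphic to $\Z^\N/\bigoplus_\N\Z$. In particular, this holds for~$\Map(L)$.
\end{corollary}

\begin{proof}
Call this group~$A$. It is torsion-free, and by Theorem~\ref{abthm} it is cotorsion and has cardinality at most~$2^{\aleph_0}$. A torsion-free cotorsion group is algebraically compact. It is therefore determined by the rank of its maximal divisible subgroup and the dimensions of $A/qA$ for the primes~$q$. For $\Z^\N/\bigoplus_\N\Z$, which is a group of this kind, all these invariants equal $2^{\aleph_0}$; see \cite[\S\S40, 42, 54]{Fuchs}.

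Our group $A$ maps onto the torsion-free group $V$ from the proof of Lemma~\ref{cotorsion}, and $B$ is linearly independent in~$V/qV$. So $A/qA$ has dimension~$2^{\aleph_0}$. By~\cite{Domat}, the abelianization of $\Mbar(S)$ contains a rational vector space of dimension~$2^{\aleph_0}$, and this embeds in~$A$. Hence the invariants agree.
\end{proof}

\end{document}
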